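\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{{\underline{m}}}
\newcommand{\dd}{\underline{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Universal unitary completions for $\GL(F)$]
{A direct computation of certain universal unitary completions for $\GL(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

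\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\Q$. De Ieso, extending a theorem of Berger
and Breuil, identified the universal unitary completions of certain locally
$\Q$-analytic principal series of $\GL(F)$ with quotients of spaces of $C^r$
functions. We give a short, self-contained proof of his theorem in full
generality. It uses no distributions and no duality. The Cartan decomposition
reduces the problem to the powers of one diagonal matrix, and these become
bounded once a Taylor polynomial is subtracted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the $p$-adic Langlands correspondence for $\GL(\Q)$, the Banach
representations attached to generic irreducible crystalline Galois
representations are completions of locally algebraic principal series. Berger
and Breuil \cite[Th\'eor\`eme 4.3.1]{bb} described these completions as
quotients $B/L$ of spaces of $C^r$ functions on the projective line. For a
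finite extension $F$ of $\Q$, Breuil \cite{bre} attached to most crystalline
representations of dimension $2$ with distinct Hodge--Tate weights a
representation of $G=\GL(F)$ built from locally $\Q$-analytic principal series.
De Ieso \cite{di} proved that the universal unitary completions of these
principal series are again of the form $B/L$.

The proofs in \cite{bb} and \cite{di}, which are the only ones we know, compute
dual spaces. In \cite{di} one starts from Emerton's description of the
completion by a lattice \cite{eme}, and enlarges the representation by an
extension theorem of Breuil. The duals of the completion and of $B/L$ are then
described by two systems of conditions on the moments of a distribution, the
second by means of the Banach basis constructed in \cite{di0}. The main work is
to prove, case by case, that the two systems are equivalent. The duality between
Banach spaces and compact modules finishes the proof.

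Our purpose is to check the universal property directly on $B/L$, which makes
all these steps unnecessary. The key is the matrix $t=\mat{1}{0}{0}{\varpi}$,
where $\varpi$ is a uniformizer. The monomials of degree $<r$ are eigenvectors
of $t$ with eigenvalues of absolute value $>1$, so they vanish in any unitary
representation. Their translates generate $L$. On a complement of these finitely
many monomials, the powers $t^n$, $n\geq0$, are uniformly bounded. By the Cartan
decomposition, $B/L$ is therefore already unitary.

This direct proof of unitarity is the main new point. The analysis that supports
it is classical, and we prove all that we need. Proposition \ref{max} is a form
of the theorem of Amice--V\'elu and Vishik \cite{av,vis}, and its proof uses the
piecewise Taylor approximation of Colmez \cite[\S I.5]{col} and De Ieso
\cite[\S3]{di0}. That theorem was applied to maps into unitary representations
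by Emerton \cite[Proposition 2.5]{eme}, Breuil \cite[\S\S6--7]{bre} and Kidwell
\cite{kid}. The link between $C^r$ norms and the action of a Borel subgroup on
the open cell also appears in Nagel's work \cite{nag}. The summation over annuli
in Lemma \ref{mono} comes from \cite[Lemme 4.2.2]{bb}, although we obtain its
convergence without computation. We do not address the question of when $B/L$ is
nonzero.

\subsection{Notation}
We write $\OF$ for the ring of integers of $F$ and $q$ for the cardinality of
$\OF/\varpi\OF$. The absolute value on $\overline{\mathbb Q}_p$ is normalized by
$|\varpi|=q^{-1}$, and $D(a,n)=a+\varpi^n\OF$. The coefficient field $E$ is a
finite extension of $\Q$ such that the set $S$ of embeddings $F\to E$ has
$[F:\Q]$ elements. For $\m\in\mathbb Z_{\geq0}^S$ put
\[
|\m|=\sum_\sigma m_\sigma,\qquad \m!=\prod_\sigma m_\sigma!,\qquad
z^\m=\prod_\sigma\sigma(z)^{m_\sigma}.
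\]
A \emph{polynomial} is an $E$-linear combination of the $z^\m$, and $z^\m$ has
degree $|\m|$. Let $K=\GL(\OF)$, let $P\subset G$ be the upper triangular
subgroup, and let $N$ be its unipotent radical.

All seminorms are ultrametric. We write $X\ll Y$ if $X\leq cY$ for a constant
$c$ that depends only on the data fixed in \S\ref{statement} and on the seminorm
under discussion. In particular, $c$ never depends on a function, a point, a
group element or the integer $n$.

\subsection{Statement of the results}\label{statement}
Fix a subset $J\subseteq S$, integers $d_\sigma\geq0$ for $\sigma\notin J$, and
locally $J$-analytic characters $\chi_1,\chi_2\colon F^\times\to E^\times$. The
representation to be completed is
\[
I=I(\chi,J,\dd_{S\setminus J})=
\Big(\bigotimes_{\sigma\notin J}(\mathrm{Sym}^{d_\sigma}E^2)^\sigma\Big)
\otimes_E\big(\mathrm{Ind}_P^G\,\chi_1\otimes\chi_2\big)^{J\text{-an}}.
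\]
Define the real number $r$ by $|\chi_1(z)|=|z|^{-r}$, and put
\begin{gather*}
\delta(z)=\chi_2\chi_1^{-1}(z)\prod_{\sigma\notin J}\sigma(z)^{d_\sigma},\qquad
J'=J\cup\{\sigma\notin J: d_\sigma+1>r\},\\
M=\{\m\in\mathbb Z_{\geq0}^S: m_\sigma\leq d_\sigma\text{ for all }\sigma\notin J\}.
\end{gather*}
The central character of $I$ is $\chi_1^2\delta$. As in \cite{di}, we assume
that it is unitary and that $r$ is nonnegative, that is,
\begin{equation}\label{hyp}
|\delta(z)|=|z|^{2r}\quad\text{and}\quad r\geq0.
\end{equation}
Otherwise the completion is zero (Remark \ref{zero}).

Let $\cC=C^r(\OF,J',\dd_{S\setminus J'})$ be the space of Definition
\ref{defC}. Let $B$ be the space of functions $f\colon F\to E$ such that
$f|_{\OF}$ lies in $\cC$ and $\delta(z)f(1/z)|_{\OF\setminus\{0\}}$ extends to
an element of $\cC$. We shall see that $B$ is a Banach representation of $G$
which contains $I$ and the functions
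\begin{equation}\label{gens}
z^\m,\qquad \delta(z-a)(z-a)^{-\m}\qquad(a\in F,\ \m\in M,\ |\m|<r),
\end{equation}
where the second one takes the value $0$ at $a$. Let $L$ be the closed span of
the functions \eqref{gens}.

These are the spaces $B(\chi',J',\dd_{S\setminus J'})$ and
$L(\chi',J',\dd_{S\setminus J'})$ of \cite[\S4.3]{di}, where $\chi_1'=\chi_1$
and $\chi_2'=\chi_2\prod_{\sigma\in J'\setminus J}\sigma^{d_\sigma}$. Indeed,
replacing $(\chi,J)$ by $(\chi',J')$ changes none of $r$, $\delta$, $J'$ and
$\{\m\in M:|\m|\leq r\}$.

\begin{theo}[De Ieso]\label{main}
The subspace $L$ is stable under $G$, the quotient $B/L$ is a unitary $G$-Banach
space, and the natural map $I\to B/L$ is a universal unitary completion. Thus
there is a $G$-equivariant isomorphism of Banach spaces
\[
I(\chi,J,\dd_{S\setminus J})^\wedge\xrightarrow{\ \sim\ }
B(\chi',J',\dd_{S\setminus J'})/L(\chi',J',\dd_{S\setminus J'}).
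\]
\end{theo}

The proof takes for granted only the usual model of $I$ as a space of functions
(\S\ref{model}) and the Bruhat and Cartan decompositions. The existence of the
completion and Breuil's extension theorem (Corollary \ref{breuil}), which are
inputs in \cite{di}, come out as consequences.

\subsection{Plan of the article}
Section 2 contains an inequality for polynomials and the definition of the
completion. In Section 3 we characterize the $C^r$ norm by a maximality
property. In Section 4 we deduce that $G$ acts on $B$ and preserves $L$.
Section 5 proves Theorem \ref{main} and ends with an example.

\section{Preliminaries}

\subsection{Norms of polynomials}

\begin{lemm}\label{poly}
Let $x\in F$ and $Q(z)=\sum_{|\m|\leq r}c_\m(z-x)^\m$. For all $n\geq 0$,
\[
\max_\m|c_\m|\,q^{-n|\m|}\ll\sup_{D(x,n)}|Q|.
\]
In particular, if $Q$ has degree $\leq\rho$ and
$\sup_{D(x,n)}|Q|=o(q^{-n\rho})$ as $n\to\infty$, then $Q=0$.
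\end{lemm}

\begin{proof}
The substitution $z\mapsto x+\varpi^nz$ reduces the inequality to the case
$x=0$, $n=0$. The embeddings $\sigma$ are linearly independent linear forms on
$\OF\simeq\mathbb Z_p^{[F:\Q]}$, so no nonzero polynomial in them vanishes on
$\OF$. Both sides are therefore norms on the same finite-dimensional space, and
so they are equivalent. The last assertion follows by letting $n\to\infty$.
\end{proof}

\subsection{Universal unitary completions}\label{uuc}
A \emph{$G$-Banach space} is an $E$-Banach space $W$ with a continuous linear
action $G\times W\to W$. It is \emph{unitary} if its topology is defined by a
$G$-invariant norm. For this it suffices that the operators $g\in G$ be
uniformly bounded, since $\sup_g\|gv\|$ is then such a norm.

Following \cite[Definition 1.1]{eme}, a \emph{universal unitary completion} of
$I$ is a continuous linear $G$-map $I\to I^\wedge$ to a unitary $G$-Banach
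space, through which every continuous linear $G$-map from $I$ to a unitary
$G$-Banach space factors uniquely.

\section{Functions of class $C^r$ on $\OF$}

Functions on $\OF$ are always extended by zero to $F$. The monoid
\[
P^+=\big\{\mat ab01: a,b\in\OF,\ a\neq0\big\}
\]
acts on functions on $F$ by the invertible operators
\begin{equation}\label{affine}
\big(\mat ab01f\big)(z)=(\chi_1\delta)(a)\,f\Big(\frac{z-b}{a}\Big),
\qquad\text{where }|(\chi_1\delta)(a)|=|a|^r.
\end{equation}
Choose a set $R_n$ of representatives of $\OF/\varpi^n\OF$ and let
$\Gamma_n=\{\mat{\varpi^n}b01:b\in R_n\}$. For a function $f$ on $\OF$ and
$\gamma\in P^+$, put $f_\gamma=\one_{\OF}\cdot\gamma^{-1}f$. Cutting $\OF$ into
the discs $D(b,n)$ gives
\begin{equation}\label{cut}
f=\sum_{\gamma\in\Gamma_n}\gamma f_\gamma .
\end{equation}

\subsection{Definition and first properties}

\begin{defi}[\cite{di0}]\label{defC}
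A function $f\colon\OF\to E$ is \emph{of class $C^r$} if there are bounded
functions $D_\m f$ on $\OF$, for $|\m|\leq r$, such that the polynomials
$T_xf(z)=\sum_{|\m|\leq r}D_\m f(x)(z-x)^\m/\m!$ satisfy
\[
\omega_n(f):=q^{nr}\sup_{x\in\OF,\ z\in D(x,n)}|f(z)-T_xf(z)|
\longrightarrow0\qquad(n\to\infty).
\]
The space $\cC$ consists of the $f$ of class $C^r$ with
$D_{(d_\sigma+1)e_\sigma}f=0$ for all $\sigma\notin J'$. Here $(e_\sigma)$ is
the standard basis of $\mathbb Z^S$.
\end{defi}

The polynomials $T_xf$ are unique by Lemma \ref{poly}, and $T_xf(x)=f(x)$. Put
\[
[f]=\sup_{x\neq z\in\OF}\frac{|f(z)-T_xf(z)|}{|z-x|^r}=\sup_{n\geq0}\omega_n(f).
\]
The usual norm on $\cC$ is
$\|f\|_{C^r}=\max\big([f],\sup_{\m,x}|D_\m f(x)/\m!|\big)$. It is complete,
because along a Cauchy sequence both the $D_\m f$ and the normalized remainders
converge uniformly.

It is more convenient to let $x$ and $z$ range over all of $F$. We set $T_xf=0$
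for $x\notin\OF$ and define
\[
\|f\|=\sup_{x\neq z\in F}\frac{|f(z)-T_xf(z)|}{|z-x|^r}.
\]

\begin{lemm}\label{norms}
\textup{(i)} The norms $\|f\|$, $\|f\|_{C^r}$ and $\max([f],\sup|f|)$ on $\cC$
are equivalent.

\textup{(ii)} If $f\in\cC$ and $\gamma\in P^+$, then $\gamma f$ and $f_\gamma$
lie in $\cC$, with $\|\gamma f\|=\|f\|$ and $[f_\gamma]\leq[f]$.

\textup{(iii)} If $f\in\cC$, then each $T_xf$ is a combination of the $z^\m$
with $\m\in M$.
\end{lemm}

\begin{proof}
(i) Let $A=\max([f],\sup|f|)$. Taking $|x|=q$ in the definition of $\|f\|$ gives
$\sup|f|\leq q^r\|f\|$, so $A\ll\|f\|$. We have $|T_xf|\leq A$ on $\OF$, so
$\|f\|_{C^r}\ll A$ by Lemma \ref{poly}. Finally, suppose that exactly one of
$x,z$ lies in $\OF$. Then $|z-x|>1$, and $|f(z)-T_xf(z)|$ equals $|f(z)|$ or
$|T_xf(z)|$. Both are at most $\|f\|_{C^r}|z-x|^r$, so $\|f\|\leq\|f\|_{C^r}$.

(ii) For $\gamma=\mat ab01$, the Taylor polynomial of $\gamma f$ at $ax+b$ is
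$\gamma(T_xf)$. The substitution $x\mapsto ax+b$ multiplies distances by $|a|$,
and by \eqref{affine} the remainders are multiplied by $|a|^r$. This gives the
assertions on $\gamma f$. The inverse substitution, restricted to $b+a\OF$,
gives those on $f_\gamma$.

(iii) Let $x\in\OF$, $\sigma\notin J$ and $k=d_\sigma+1$. Let $\partial$ be the
$k$-th derivative with respect to the variable $\sigma(z)$. We must show that
$\partial T_xf=0$, which is clear if $k>r$. If $k\leq r$, then $\sigma\notin J'$,
so $(\partial T_yf)(y)=0$ for all $y\in\OF$. For $y\in D(x,n)$, the polynomial
$T_xf-T_yf$ is bounded by $q^{-nr}\omega_n(f)$ on $D(y,n)=D(x,n)$. Lemma
\ref{poly}, applied at $y$, gives
\[
|(\partial T_xf)(y)|\ll q^{-n(r-k)}\omega_n(f)\qquad(y\in D(x,n)).
\]
Since $\partial T_xf$ has degree $\leq r-k$, it vanishes by the last assertion
of that lemma.
\end{proof}

\subsection{Locally analytic functions and the $C^r$ norm}
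Let $\cF_n$ be the Banach space of functions on $\OF$ that are given on each
disc $D(b,n)$ by a series
\[
\sum_{\m\in M}c_{b,\m}\Big(\frac{z-b}{\varpi^n}\Big)^\m,\qquad c_{b,\m}\to0.
\]
Its norm $|f|_n=\max_{b,\m}|c_{b,\m}|$ does not depend on the choice of the
centres $b$. Let $\cF=\varinjlim\cF_n$, with the locally convex inductive limit
topology.

\begin{prop}\label{max}
The space $\cF$ embeds continuously in $\cC$ with dense image. If $\nu$ is a
continuous seminorm on $\cF$ such that $\nu(\gamma f)\leq\nu(f)$ for all
$\gamma\in P^+$ and $f\in\cF$, then $\nu(f)\ll\|f\|$.
\end{prop}

\begin{proof}
Put $\kappa=\lfloor r\rfloor+1$, so that $\kappa>r$. For $h\in\cF_0$, truncating
the expansion of $h$ at $x$ leaves a remainder at most $|h|_0|z-x|^\kappa$.
Hence $h\in\cC$ and $\|h\|\ll|h|_0$. For $h\in\cF_n$ and $\gamma\in\Gamma_n$, we
have $h_\gamma\in\cF_0$ and $|h_\gamma|_0\leq q^{nr}|h|_n$. By \eqref{cut} and
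Lemma \ref{norms}(ii), $\cF$ therefore embeds continuously in $\cC$, and
$\|\cdot\|$ is one of the seminorms $\nu$ of the statement. Any such $\nu$
satisfies $\nu\ll|\cdot|_0$ on $\cF_0$, so \eqref{cut} also gives
\begin{equation}\label{level}
\nu(h)\ll q^{nr}|h|_n\qquad(n\geq0,\ h\in\cF_n).
\end{equation}

Now let $f\in\cC$, and let $f_n$ be the function equal to $T_bf$ on $D(b,n)$ for
each $b\in R_n$. It lies in $\cF_n$ by Lemma \ref{norms}(iii). Both $|f-f_n|$
and $|f-f_{n+1}|$ are at most $q^{-nr}\omega_n(f)$ everywhere. So
$|f_{n+1}-f_n|_{n+1}\ll q^{-nr}\omega_n(f)$ by Lemma \ref{poly}, and
\eqref{level} yields
\begin{equation}\label{tele}
\nu(f_{n+1}-f_n)\ll\omega_n(f)\leq\|f\|,\qquad \nu(f_0)\ll|f_0|_0\ll\|f\|.
\end{equation}
Taking $\nu=\|\cdot\|$ and using $\omega_n(f)\to0$, we see that $(f_n)$ is a
Cauchy sequence in $\cC$. Its limit is its uniform limit $f$. This proves
density.

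For general $\nu$, \eqref{tele} gives $\nu(f_n)\ll\|f\|$. If $f\in\cF_k$ and
$n\geq k$, the expansion of $f-f_n$ at each $b\in R_n$ consists of the terms of
degree $\geq\kappa$ in that of $f$. Hence
$|f-f_n|_n\leq q^{-(n-k)\kappa}|f|_k$. By \eqref{level} we get
$\nu(f-f_n)\to0$, and so $\nu(f)\ll\|f\|$.
\end{proof}

\section{Representations of $\GL(F)$}

\subsection{The locally analytic induction}\label{model}
We identify two functions on $F$ that agree outside a finite set, and we use the
continuous representative when there is one. Then $G$ acts on functions by
\begin{equation}\label{action}
(gf)(z)=\chi_1(\det g)\,\delta(a-cz)\,f\Big(\frac{dz-b}{a-cz}\Big),
\qquad g=\mat abcd.
\end{equation}
This extends \eqref{affine}. The matrix $g$ moves supports by the map
$z\mapsto(az+b)/(cz+d)$, and the centre acts by scalars of absolute value $1$.
Put
\[
w=\mat0110,\qquad s=\mat\varpi001,\qquad t=\mat100\varpi,\qquad
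\pi=ws=\mat01\varpi0 .
\]
The matrix $\pi$ exchanges $\OF$ with its complement in $\mathbf P^1(F)$. Its
square is central, and $t\pi=\pi s$.

We use the standard model of $I$ (see for instance \cite[\S4.2]{di}). The
algebraic factor is realized as a space of polynomials $Q$, and $Q\otimes\phi$
is sent to the function $Q(z)\phi\big(\mat01{-1}z\big)$. The action of $G$, which
is continuous, is then given by \eqref{action}. The elements supported in $\OF$
form the space $\cF$, and $I=\cF\oplus\pi\cF$ as a topological vector space.

\subsection{The Banach representation $B$}
Give $\cC\oplus\pi\cC$ the norm $\|f+\pi f'\|=\max(\|f\|,\|f'\|)$. By
Proposition \ref{max}, $I$ embeds in this Banach space continuously and densely.
The operator $\pi$ is a bijective isometry. Since $t\pi=\pi s$ and $s\in P^+$,
Lemma \ref{norms}(ii) shows that
\begin{equation}\label{tiso}
t\text{ maps }\pi\cC\text{ isometrically into itself.}
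\end{equation}

\begin{lemm}\label{banach}
Formula \eqref{action} makes $\cC\oplus\pi\cC$ a $G$-Banach space, and
$\|kf\|\ll\|f\|$ for $k\in K$. Moreover $B=\cC\oplus\pi\cC$.
\end{lemm}

\begin{proof}
Let $\Sigma\supset P^+$ be the monoid of all $g=\mat abcd\in G$ with
$a,b\in\OF$, $c\in\varpi\OF$ and $d\in\OF^\times$. Its elements of the form
$\mat10cd$ make up a compact group $H$, which preserves $\OF$ and hence $\cF$.
The identity $g=\mat{\det(g)/d}{b/d}01\mat10cd$ shows that $\Sigma=P^+H$. For
$f\in\cF$ put
\[
\nu(f)=\sup_{g\in\Sigma}\|gf\|=\sup_{h\in H}\|hf\|.
\]
The first expression shows that $\nu(\gamma f)\leq\nu(f)$ for $\gamma\in P^+$.
The second shows that $\nu$ is a continuous seminorm, because a compact group
that acts continuously acts equicontinuously. By Proposition \ref{max},
\begin{equation}\label{sigma}
\|gf\|\ll\|f\|\qquad(g\in\Sigma\cup\pi\Sigma,\ f\in\cF).
\end{equation}

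This applies to every $g\in Ks$. Indeed, let $k=\mat abcd\in K$. If $d$ is a
unit, then $ks\in\Sigma$. If not, then $b$ is a unit and
$\pi^{-1}ks=\mat c{d/\varpi}{\varpi a}b\in\Sigma$. Now, by \eqref{cut} and Lemma
\ref{norms}, every $f\in I$ is a sum of $q+1$ terms $g_if_i$ with
\[
g_i\in\Gamma_1\cup\{\pi\}\subset Ks,\qquad f_i\in\cF,\qquad\|f_i\|\ll\|f\|.
\]
So \eqref{sigma} gives $\|kf\|\ll\|f\|$ for $k\in K$ and $f\in I$.

The group $G$ is generated by $K$ and $\pi$. Hence each $g\in G$ is bounded on
$I$ and extends to $\cC\oplus\pi\cC$. The extension is still given by
\eqref{action}, since convergence in norm implies pointwise convergence. The
action is continuous because the open subgroup $K$ acts by uniformly bounded
operators, with continuous orbit maps on the dense subspace $I$.

By definition, $f\in B$ if and only if $\one_{\OF}f$ and $\one_{\OF}wf$ lie in
$\cC$. Thus $B$ contains the $w$-stable space $\cC\oplus\pi\cC$. Conversely, if
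$f\in B$, then $\one_{\varpi\OF}wf\in s\cC$ by Lemma \ref{norms}(ii), and so
$f=\one_{\OF}f+w(\one_{\varpi\OF}wf)\in\cC\oplus\pi\cC$.
\end{proof}

\begin{rema}
In \cite{di} the norm of $f\in B$ is the larger of the $C^r$ norms of
$f(\varpi z)$ and $\delta(z)f(1/z)$ on $\OF$. Up to fixed nonzero scalars, these
two functions are the components of $wf$ in $\cC\oplus\pi\cC$. That norm is
therefore equivalent to $\|wf\|$, and hence to $\|f\|$.
\end{rema}

Let $V$ be the finite-dimensional space of functions on $F$ spanned by the
$z^\m$ with $\m\in M$ and $|\m|<r$. Since $(tf)(z)=\chi_1(\varpi)f(\varpi z)$,
these monomials satisfy
\begin{equation}\label{eigen}
t\,z^\m=\lambda_\m z^\m,\qquad|\lambda_\m|=q^{r-|\m|}>1.
\end{equation}

\begin{lemm}\label{mono}
The functions \eqref{gens} lie in $B$, and $L$ is the closure of
$\sum_{g\in G}gV$. In particular, $L$ is stable under $G$.
\end{lemm}

\begin{proof}
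Let $z^\m\in V$ and $e=\one_{\OF}z^\m\in\cF$. The function
$u=\lambda_\m^{-1}te-e=\one_{\{|z|=q\}}z^\m$ lies in $B$ and vanishes on $\OF$,
so $u\in\pi\cC$. By \eqref{tiso}, the function
$\lambda_\m^{-n}t^nu=\one_{\{|z|=q^{n+1}\}}z^\m$ has norm
$|\lambda_\m|^{-n}\|u\|$. The series
\[
z^\m=e+\sum_{n\geq0}\lambda_\m^{-n}t^nu
\]
thus converges in $B$, and $V\subset B$.

The space $V$ is stable under $P$, the function $wz^\m$ is a nonzero multiple of
$\delta(z)z^{-\m}$, and $N$ acts by translations. As $G=P\cup NwP$, the
functions \eqref{gens} span exactly $\sum_ggV$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The quotient $B/L$ is unitary}

\begin{prop}\label{key}
For every $f\in B$ there is $v\in V$ such that $\|t^n(f-v)\|\ll\|f\|$ for all
$n\geq0$.
\end{prop}

\begin{proof}
Let $v$ be the part of degree $<r$ of the Taylor polynomial of $f$ at $0$, and
put $h=f-v$. By Lemma \ref{norms}, $v$ lies in $V$ and its coefficients are
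$\ll\|f\|$, so $\|h\|\ll\|f\|$. The Taylor polynomial of $h$ at $0$ has only
terms of degree exactly $r$ (and none if $r\notin\mathbb Z$). Therefore
\begin{equation}\label{flat}
|h(z)|\ll\|f\|\,|z|^r\qquad(z\in\OF).
\end{equation}

Write $t^nh=u_n+u_n'$ with $u_n\in\cC$ and $u_n'\in\pi\cC$. On $\OF$ we have
$u_n(z)=\chi_1(\varpi)^nh(\varpi^nz)$, where $|\chi_1(\varpi)|=q^r$. So
$\sup|u_n|\ll\|f\|$ by \eqref{flat}. Since $ts$ is central, $u_n$ is a unit
multiple of $(\one_{\OF}h)_{s^n}$, and Lemma \ref{norms}(ii) gives
$[u_n]\leq\|h\|$. Hence $\|u_n\|\ll\|f\|$ by Lemma \ref{norms}(i). As $t$ is a
bounded operator, there is a constant $c$, independent of $n$ and $f$, with
$\|tu_n\|\leq c\|f\|$.

On the other hand, $\|tu_n'\|=\|u_n'\|\leq\|t^nh\|$ by \eqref{tiso}. Thus
\[
\|t^{n+1}h\|\leq\max\big(c\|f\|,\|t^nh\|\big),
\]
and by induction $\|t^nh\|\leq\max(c\|f\|,\|h\|)\ll\|f\|$.
\end{proof}

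By Lemmas \ref{banach} and \ref{mono}, $B/L$ is a $G$-Banach space on which $K$
acts by uniformly bounded operators. Since $t^nV\subset L$, Proposition
\ref{key} shows that the $t^n$, $n\geq0$, are also uniformly bounded on $B/L$.
The centre acts by isometries. By the Cartan decomposition
\[
G=\bigcup_{n\geq0}F^\times Kt^nK,
\]
the whole group is uniformly bounded on $B/L$. So $B/L$ is unitary
(\S\ref{uuc}).

\subsection{The universal property}
Let $W$ be a $G$-Banach space with an invariant norm, and let
$\varphi\colon I\to W$ be a continuous linear $G$-map. Proposition \ref{max},
applied to $\nu(f)=\|\varphi(f)\|_W$, gives $\|\varphi(f)\|_W\ll\|f\|$ on $\cF$.
Both sides are invariant under $\pi$, so the same bound holds on
$I=\cF\oplus\pi\cF$. By density, $\varphi$ extends uniquely to a continuous map
$\varphi\colon B\to W$, and this map is $G$-equivariant.

For $z^\m\in V$, \eqref{eigen} gives
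\[
\|\varphi(z^\m)\|_W=\|t\,\varphi(z^\m)\|_W=|\lambda_\m|\,\|\varphi(z^\m)\|_W,
\]
so $\varphi(z^\m)=0$. By Lemma \ref{mono}, $\varphi$ vanishes on $L$ and
therefore factors through $B/L$. The factorization is unique because $I$ has
dense image in $B/L$. This proves Theorem \ref{main}. \qed

\begin{coro}[cf.\ {\cite[Theorem 7.1]{bre}}, {\cite[\S5.2]{di}}]\label{breuil}
Every continuous linear $G$-map from $I(\chi,J,\dd_{S\setminus J})$ to a unitary
$G$-Banach space extends uniquely to a continuous linear $G$-map on
$I(\chi',J',\dd_{S\setminus J'})$.
\end{coro}

\begin{proof}
The two sets of data give the same $B$ and $L$ (\S\ref{statement}), and the
first representation is contained in the second inside $B$. Apply Theorem
\ref{main} to both.
\end{proof}

\begin{rema}\label{zero}
If \eqref{hyp} fails, then every $\varphi\colon I\to W$ as above is zero, as
shown in \cite[\S5.1]{di}. This is clear if the central character is not
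unitary. Suppose that it is unitary and that $r<0$. The proof of \eqref{level}
does not use the sign of $r$, and $|h|_n$ does not increase with $n$. Letting
$n\to\infty$ in \eqref{level} shows that $\varphi$ vanishes on $\cF$, and hence
on $I$.
\end{rema}

\subsection{Example}
Suppose that $0\leq r<1$. Then $J'=S$, and $\cC$ is the space of functions on
$\OF$ with $|f(z)-f(x)|=o(|z-x|^r)$ uniformly. If $r=0$, then $L=0$ and
$I^\wedge=B$ is a continuous principal series. If $r>0$, then $V$ consists of
the constants, and Proposition \ref{key} says that the functions
\[
\chi_1(\varpi)^n\big(f(\varpi^nz)-f(0)\big),\qquad n\geq0,
\]
stay bounded in $B$. In this case $I^\wedge$ is the quotient of $B$ by the
closed span of $1$ and the functions $\delta(z-a)$, $a\in F$.

\end{document}
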